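\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
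\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{The wild Belyi degree of a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every curve in characteristic $p>0$ is a separable cover of the projective line with only one branch point. The least degree of such a cover is called its wild Belyi degree. We prove that the wild Belyi degree of a general curve of genus $g\geq 2$ is exactly $\lceil p(3g-1)/2\rceil-g+1$, for every $p$ and $g$, and that no curve of genus $g$ exceeds this value by more than $5p/2$. We also study the least degree of a map from a general curve to the line with at most $r$ branch points. We determine it exactly in a range which includes $1\leq r\leq 3g/2-20$, and up to an error independent of $g$ for all $r\leq 3g$. The covers are obtained by integrating exact differentials which arise from rank two subsheaves of Frobenius direct images.
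\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The present paper concerns the following question: how small can the degree of a map from a curve in characteristic $p$ to the projective line be, if the map is allowed only one branch point? We answer it exactly for a general curve (cf.\ Theorem \ref{A}), and give a bound for all curves which is optimal up to an additive term independent of the genus (cf.\ Theorem \ref{B}). We then treat maps with more branch points (cf.\ Theorem \ref{C}). The background, the statements, and the method are described below.

\subsection*{0.1}
Let $k$ be an algebraically closed field of characteristic $p>0$, and $X$ a connected smooth projective curve over $k$ of genus $g\geq2$. For a positive integer $r$, we shall write
\[
\beta_r(X)
\]
for the least degree of a finite separable morphism $X\to\PP^1$ with at most $r$ branch points. This number is finite even for $r=1$. That fact, known as the \emph{wild Belyi theorem}, goes back to the constructions of S. Abhyankar \cite{Abh} and is recorded in \cite{Kat} (see also \cite{AT}). The number $\beta_1(X)$ is the \emph{wild Belyi degree} of $X$.

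The closest earlier results that we know of are the following. Y. Wakabayashi defined this invariant for curves with marked points over finite fields, and bounded it by a quantity exponential in $g$ (cf.\ \cite{Wak2}, \S\,4). L. Zapponi described \'etale covers of the affine line in terms of exact differentials and studied their least degree when there is a single point above infinity. In that case he characterized the least degree and bounded it by $(2g-1)p$ (cf.\ \cite{Zap}, Theorems 2.4 and 4.1). Such covers exist only on special, non-ordinary curves. It is not difficult to extract from his method a bound of order $pg$ for all curves. The problem considered here is to find the true value.

\subsection*{0.2}
Our first two results are as follows. A \emph{general} curve means one classified by a suitable dense open subset of the moduli space.

\begin{intthm}[cf.\ Theorem \ref{main}]\label{A}
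For every prime $p$ and every $g\geq2$, a general curve $X$ of genus $g$ over $k$ satisfies
\[
\beta_1(X)=\left\lceil\frac{p(3g-1)}{2}\right\rceil-g+1.
\]
\end{intthm}

\begin{intthm}[cf.\ Theorem \ref{uniform}]\label{B}
Every curve $X$ of genus $g\geq 2$ over $k$ satisfies
\[
\beta_1(X)\leq\frac{p(3g+4)}{2}-g+1.
\]
\end{intthm}

For example, a general curve in characteristic $2$ has wild Belyi degree $2g$. By Theorem \ref{A}, the bound in Theorem \ref{B} cannot be lowered by more than $5p/2$.

\subsection*{0.3}
In characteristic zero, O. Zariski \cite{Zar} observed that a map from the generic curve of genus $g$ to $\PP^1$ has at least $3g$ branch points. In characteristic $p$, the number of branch points can be reduced at the price of raising the degree. To measure this price, we set, for $1\leq r\leq 3g$,
\begin{equation}\label{Phi}
\begin{aligned}
\Phi(g,r)&:=p(3g-r)+\max\{0,\,2r-3g\},\\
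n(g,r)&:=\lceil\Phi(g,r)/2\rceil-g+1.
\end{aligned}
\end{equation}
Thus $n(g,1)$ is the number in Theorem \ref{A}, and $n(g,3g)=\lceil g/2\rceil+1$ is the gonality of a general curve.

\begin{intthm}[cf.\ Theorem \ref{several}]\label{C}
Let $g\geq2$ and $1\leq r\leq3g$, and let $X$ be a general curve of genus $g$.
\begin{itemize}
\item[(i)] Write $r=6a+b$ with $a\geq 0$ and $1\leq b\leq6$. If $g\geq4a+3b-1$, then $\beta_r(X)=n(g,r)$. The hypothesis holds whenever $r\leq 3g/2-20$.
\item[(ii)] If $g$ and $r$ are even and $r\geq3g/2$, then $\beta_r(X)=n(g,r)$.
\item[(iii)] In all cases, $n(g,r)\leq\beta_r(X)\leq n(g,r)+15p$.
\end{itemize}
\end{intthm}

We do not determine the exact value for the remaining pairs $(g,r)$. It is not always $n(g,r)$ (cf.\ Remark \ref{exception}).

\subsection*{0.4}
The lower bounds come from a count of moduli, in which a ramification point with different exponent $\delta$ contributes $\lfloor\delta/p\rfloor$ parameters. This is an application of the usual deformation theory of covers; see \cite{Oss} for related counts in the wild case.

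To attain the bound for $r=1$, we construct an exact differential $\omega$ whose zeros lie among only $g$ points $P_1,\dots,P_g$. It comes from a rank two subsheaf of the Frobenius direct image of a line bundle. We obtain such subsheaves from Hirschowitz's theorem, as K. Joshi and C. Pauly did in their construction of dormant opers (cf.\ \cite{JP}, \S\,2.3). We then look for a primitive of $\omega$ with a pole at each $P_i$. The obstruction to finding a primitive of the required degree lies in $H^1(X,\cO_X(P_1+\dots+P_g))$. There is no freedom left in the choice of the $P_i$, so the main point is to show that this group vanishes.

Here we use the moduli of \emph{pre-Tango structures}, whose smoothness and dimension were established, for odd $p$, by Wakabayashi \cite{Wak1} (for related moduli of exact forms, see \cite{Hip}). The additional observation is that a first-order deformation of such a structure leaves the Frobenius twist of the curve fixed, but can move the associated line bundle in any direction. It follows that on the generic curve the points $P_i$ behave like general points.

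Theorem \ref{C} is obtained by gluing these covers with three covers of small genus.

\section{Preliminaries}

In this section, we fix notation and collect the existence theorems used later. A \emph{curve} is a connected smooth projective curve of genus $g\geq 2$ over an algebraically closed field $K\supseteq k$. For a divisor $D$, we write $D_P$ for its multiplicity at $P$, and $h^i(D)$ for $\dim H^i(\cO(D))$.

\subsection{Generic curves}
Denote by $\fM$ the moduli scheme over $k$ of genus $g$ curves with a symplectic level structure of some fixed level $\geq3$ prime to $p$, and by $\fX\to\fM$ the universal curve. The scheme $\fM$ is smooth and irreducible of dimension $3g-3$. We shall say that a curve over $K$ is \textbf{generic} if, with some level structure, it is classified by a point lying over the generic point of $\fM$.

For each $n$, the separable maps of degree at most $n$ with at most $r$ branch points form a constructible subset of a scheme of finite type over $\fM$. Hence $\beta_r$ is unchanged by extension of $K$, and the condition $\beta_r\leq n$ is constructible on $\fM$. In particular, all generic curves have the same value, denoted by
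\[
\beta_r(g),
\]
and this is also the value for a general curve over $k$.

\subsection{Exact differentials}
For a smooth family of curves $X/S$, let $F:X\to X'$ be the relative Frobenius morphism. We identify the underlying spaces of $X$ and $X'$, and regard $\cO_{X'}$ as the kernel of $d:\cO_X\to\Omega_{X/S}$. For a section $P$ of $X$, we write $P':=F\circ P$. Over $K$, this gives a bijection $D\mapsto D'$ between divisors on $X$ and on $X'$, with $F^*D'=pD$ and $h^i(D')=h^i(D)$. Also, $K(X')=K(X)^p$.

A rational differential is \textbf{exact} if it is of the form $dx$ with $x\in K(X)$. The order of a nonzero exact differential at a point is never congruent to $-1$ modulo $p$.

\begin{lemma}\label{primitive}
Let $\Delta$ and $J$ be effective divisors on a curve $X$ such that $h^1(\Delta)=0$ and $J$ is reduced. Let $\omega$ be a nonzero exact differential with $\dv\omega\geq-p\Delta-2J$. Then $\omega=df$ for some $f\in H^0(X,\cO_X(p\Delta+J))$.
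\end{lemma}

\begin{proof}
Write $\omega=dx$. At each point $P$, choose $h_P\in K(X)$ such that $x-h_P^p$ either is regular at $P$ or has a pole of order prime to $p$. We take $h_P=0$ where $x$ is regular. In the second case, the order of the pole is one less than that of $\omega$, hence at most
\[
p\Delta_P+2J_P-1\leq p\Delta_P+J_P.
\]
Since $h^1(\Delta)=0$, there is $h\in K(X)$ with $h-h_P\in\cO_X(\Delta)_P$ for all $P$. Then $f:=x-h^p$ has the required property.
\end{proof}

\subsection{Three existence statements}
We shall use the following two known results.

\begin{thm}\label{known}
Let $\cW$ be a vector bundle of rank $n$ on a curve of genus $g$.
\begin{itemize}
\item[(i)] \emph{(Hirschowitz \cite{Hir}; cf.\ \cite{JP}, \S\,2.3.)} Let $m$ and $d$ be integers with $1\leq m\leq n$ and
\[
m\deg\cW-nd-m(n-m)(g-1)\geq0.
\]
Then the Quot scheme of subsheaves of $\cW$ of rank $m$ and degree $d$ is nonempty, and its dimension is at least the left-hand side.
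\item[(ii)] \emph{(Ghione \cite{Ghi}; cf.\ \cite{Laz}, \S\,7.2.)} If $g\geq2(2-\chi(\cW))$, then $h^0(\cW\otimes\cL)\geq2$ for some line bundle $\cL$ of degree $0$.
\end{itemize}
\end{thm}

The existence assertions pass from characteristic zero to characteristic $p$. Indeed, the curve and the bundle lift to the Witt vectors, and one applies properness of the Quot and Picard schemes together with semicontinuity. The dimension estimate in (i) is the usual one for Quot schemes.

\begin{lemma}\label{sum}
Let $X$ be a curve, $C$ an integral projective curve, and $\gamma:C\to\Pic(X)$ a nonconstant morphism. Let $m\geq g$, and let $b_2,\dots,b_m$ be nonzero integers. Then the morphism
\[
C\times X^{m-1}\to\Pic(X),\qquad(c,P_2,\dots,P_m)\mapsto\gamma(c)+\sum_{i=2}^mb_i[P_i]
\]
maps onto a connected component of $\Pic(X)$.
\end{lemma}

\begin{proof}
Fix $P_0\in X$ and an integer $b\neq0$. If $Z\subseteq\Pic(X)$ is closed and irreducible, then so is $Z+b(X-P_0)$, and this set contains $Z$. If the two are equal, then $Z$ is invariant under the subgroup generated by $b(X-P_0)$, which is $\Pic^0(X)$. Thus each summand raises the dimension of the image until it reaches $g$.
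\end{proof}

\section{Zariski's inequality in positive characteristic}

In this section, we prove the lower bounds in Theorems \ref{A} and \ref{C}.

\subsection{Counting the moduli of a cover}

\begin{prop}\label{zariski}
Let $X$ be a generic curve and $f:X\to\PP^1$ a finite separable morphism with exactly $r$ branch points. Let $\sum_{j=1}^m\delta_jP_j$ be its ramification divisor, where the $P_j$ are distinct and $\delta_j>0$. Then
\begin{equation}\label{Z}
r+\sum_{j=1}^m\lfloor\delta_j/p\rfloor\geq3g.
\end{equation}
\end{prop}

\begin{proof}
Let $\fH$ be the scheme of finite type over $\fM$ classifying a separable map $\widetilde f$ to $\PP^1$ of degree $\deg f$, together with disjoint sections $\widetilde P_1,\dots,\widetilde P_m$, such that
\begin{itemize}
\item $d\widetilde f$ vanishes along $\sum_j\delta_j\widetilde P_j$;
\item $\widetilde f(\widetilde P_i)=\widetilde f(\widetilde P_j)$ whenever $f(P_i)=f(P_j)$.
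\end{itemize}
Some irreducible component of $\fH$ dominates $\fM$. The group $\mathrm{PGL}_2$ acts freely on this component and preserves its fibers over $\fM$. Hence $\dim\fH\geq3g$. It suffices to show that the tangent space at any $k$-point of $\fH$ has dimension at most the left-hand side of \eqref{Z}.

Denote such a point again by $(X,f,(P_j))$. The first-order deformations of this triple, with no conditions imposed, are classified by the global sections of the cokernel of the injection $df:\cT_X(-\sum_jP_j)\to f^*\cT_{\PP^1}$. This cokernel has length $\delta_j+1$ at $P_j$. Concretely, fix a coordinate at each branch point, and let $t$ be a local equation of the deformed section $P_j$. The deformed map has the form $\varphi_j(t)+\epsilon\psi_j(t)$, and the deformation is determined by the classes of the $\psi_j$ modulo $t^{\delta_j+1}$.

The first condition says that $d\psi_j/dt\equiv0\pmod{t^{\delta_j}}$. That is, the class of $\psi_j$ is a linear combination of the $t^{pi}$ with $0\leq i\leq\lfloor\delta_j/p\rfloor$. The second condition says that $\psi_j(0)$ depends only on the branch point $f(P_j)$. This leaves $r+\sum_j\lfloor\delta_j/p\rfloor$ parameters, as desired.
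\end{proof}

\subsection{The lower bound for the degree}

\begin{cor}\label{lower}
For $1\leq r\leq3g$, we have $\beta_r(g)\geq n(g,r)$.
\end{cor}

\begin{proof}
Let $f$ be a separable map from a generic curve to $\PP^1$ with $r_0\leq r$ branch points. Put $d:=\sum_j\lfloor\delta_j/p\rfloor$. By \eqref{Z}, we have $d\geq3g-r$, so $\sum_j\delta_j\geq p(3g-r)$. Moreover, at least $r_0-d$ of the ramification points satisfy $0<\delta_j<p$. Hence
\[
\sum_j\delta_j\geq pd+r_0-d=(p-2)d+(r_0+d)\geq(p-2)(3g-r)+3g.
\]
The right-hand side equals $p(3g-r)+2r-3g$. Thus $2\deg f+2g-2=\sum_j\delta_j\geq\Phi(g,r)$.
\end{proof}

\section{Pre-Tango structures on a generic curve}

In this section, we study exact differentials up to multiplication by $p$-th powers. The goal is Proposition \ref{generic}, which shows that certain divisors attached to such a differential on a generic curve are nonspecial.

\subsection{Pre-Tango structures}
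Fix a possibly empty sequence $e=(e_1,\dots,e_m)$ of integers with $2\leq e_j\leq p$ such that
\[
s:=\frac{1}{p}\Big(2g-2+\sum_je_j\Big)
\]
is an integer.

\begin{defi}\label{pretango}
Let $X/S$ be a smooth family of curves with disjoint sections $Q_1,\dots,Q_m$, and put $E:=\sum_je_jQ_j$. A \textbf{pre-Tango structure of type $e$} on it is an invertible $\cO_{X'}$-submodule $\cN\subseteq F_*(\Omega_{X/S}(E))$, killed by the Cartier operator, such that the induced map $F^*\cN\to\Omega_{X/S}(E)$ is an isomorphism.
\end{defi}

Such an $\cN$ is a line subbundle of degree $s$. Pointed curves with a level structure and a pre-Tango structure of type $e$ are therefore classified by a locally closed subscheme
\[
\fT_e
\]
of a relative Quot scheme, of finite type over $\fM$. The canonical connection on $F^*\cN$ restricts to a logarithmic connection on $\Omega_{X/S}(\sum_jQ_j)$ with residues $e_j-1$. For odd $p$, this connection is a pre-Tango structure in the sense of \cite{Wak1}, \S\,5.3, which explains the terminology.

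\begin{rema}\label{fromform}
Let $\omega$ be a nonzero exact differential on a curve $X$, and let $\{Q_j\}$ be any finite set containing all points where $p\nmid\ord\omega$. We may write, uniquely,
\[
\dv\omega=pD-\sum_je_jQ_j\qquad(2\leq e_j\leq p).
\]
Then $\cO_{X'}(D')\cdot\omega$ is a pre-Tango structure of type $(e_j)$ and degree $\deg D$.
\end{rema}

\subsection{First-order deformations}
The Frobenius endomorphism of $k[\epsilon]$, where $\epsilon^2=0$, factors through $k$. Therefore the Frobenius twist of any first-order deformation of $(X,(Q_j))$ is canonically the \emph{trivial} deformation of $(X',(Q_j'))$. A tangent vector to $\fT_e$ at a $k$-point $y=(X,(Q_j),\cN)$ thus defines a deformation of the line bundle $\cN$ on the fixed curve $X'$. We obtain a linear map
\begin{equation}\label{kappa}
\kappa:T_y\fT_e\to H^1(X',\cO_{X'}).
\end{equation}

For odd $p$, assertion (i) below is due to Wakabayashi (cf.\ \cite{Wak1}, \S\,6.3), and the sequence \eqref{ext} is a form of the one used there. We give a direct proof, since we need the case $p=2$ and the description of $\kappa$.

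\begin{prop}\label{smooth}
\leavevmode
\begin{itemize}
\item[(i)] The scheme $\fT_e$ is either empty or smooth of pure dimension $2g-2+s$.
\item[(ii)] The map $\kappa$ is surjective at every $k$-point of $\fT_e$.
\end{itemize}
\end{prop}

\begin{proof}
First, we describe a pre-Tango structure $\cN$ over a local Artin $k$-algebra $R$ with residue field $k$, near a closed point $P$. Choose a local coordinate $t$ vanishing at $P$. If $P$ lies on $Q_j$, we take $t$ to be an equation of $Q_j$ and put $c:=e_j$. Otherwise, put $c:=0$. A generator of $\cN$ has the form
\[
\omega=t^{-c}u\,dt,\qquad u=\sum_{i=0}^{p-1}u_it^i\quad(u_i\in\cO_{X'}),
\]
where $u_0$ is a unit at $P$. The condition on the Cartier operator says that $u_i=0$ for $i\equiv c-1\pmod p$. Omitting this index, put
\begin{equation}\label{local}
x:=\sum_i\frac{u_i\,t^{i-c+1}}{i-c+1}=t^{1-c}w.
\end{equation}
Then $dx=\omega$, and $w$ is a unit at $P$ because $c\not\equiv1\pmod p$. The vector field $\xi:=t(w/u)\,\partial/\partial t$ is regular, vanishes along $t=0$, and satisfies $\xi(x)=x$.

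Let $R\to R/I$ be a small extension. Any structure over $R/I$ lifts locally to $R$, by lifting the $u_i$. Moreover, any two liftings are locally isomorphic. Indeed, we may identify the underlying pointed curves locally, and choose generators $\omega_1$, $\omega_2$ which agree modulo $I$. By \eqref{local}, their primitives satisfy $x_2=(1+\iota)x_1$ with $\iota\in I\cO_X$. The automorphism $1+\iota\xi_1$ preserves the marked points and sends $x_1$ to $x_2$, hence $\cN_1$ to $\cN_2$.

Next, fix a $k$-point $y=(X,(Q_j),\cN)$. Let $\cA$ be its sheaf of infinitesimal automorphisms, i.e., the sheaf of vector fields $v$ which vanish at the $Q_j$ and whose Lie derivative $L_v$ preserves $\cN$. For a local generator $\omega$ of $\cN$, write
\[
L_v\omega=d\langle v,\omega\rangle=\alpha(v)\,\omega\qquad(\alpha(v)\in\cO_{X'}).
\]
Since $v$ kills $\cO_{X'}$, the function $\alpha(v)$ is independent of $\omega$. The formula shows that $\cA$ is an $\cO_{X'}$-module and that $\alpha$ is linear. The map $\alpha$ is surjective, as $\alpha(\xi)=1$.

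The kernel of $\alpha$ consists of the fields $v$ for which $h:=\langle v,\omega\rangle$ lies in $k(X')$. Locally $v=ht^cu^{-1}\partial/\partial t$. The order of $h$ on $X$ is a multiple of $p$, and $2\leq c\leq p$ at the marked points. So such a $v$ is regular and vanishes at the marked points if and only if $h$ is regular. We obtain an exact sequence
\begin{equation}\label{ext}
0\to\cN^{\vee}\to\cA\xrightarrow{\alpha}\cO_{X'}\to0.
\end{equation}

By the local discussion, the obstructions to deforming $y$ lie in $H^2(X',\cA)=0$, and $T_y\fT_e=H^1(X',\cA)$. Also, $H^0(X',\cA)\subseteq H^0(X,\cT_X)=0$. The Riemann--Roch theorem gives $\dim H^1(X',\cA)=2g-2+s$. This proves assertion (i).

Finally, consider the deformation obtained by gluing with $1+\epsilon v_{\lambda\mu}$, where $(v_{\lambda\mu})$ is a cocycle in $\cA$. This gluing acts trivially on $\cO_{X'}$, and acts on $\cN$ by $1+\epsilon\alpha(v_{\lambda\mu})$. Hence $\kappa=H^1(\alpha)$, which is surjective by \eqref{ext}. This proves assertion (ii).
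\end{proof}

\subsection{Nonspecial divisors}

\begin{prop}\label{generic}
Let $X$ be a generic curve with distinct points $Q_1,\dots,Q_m$, and let $\cN$ be a pre-Tango structure on it of degree $s$.
\begin{itemize}
\item[(i)] We have $s\geq g-1$.
\item[(ii)] Let $u\in\{g-1,g\}$, and suppose that
\begin{equation}\label{relation}
\cN\cong\cO_{X'}\Big(\sum_{j=1}^ma_jQ_j'+\sum_{i=1}^ub_iP_i'\Big)
\end{equation}
for some integers $a_j$, $b_i$ and points $P_i$ of $X$. Then $s+u\geq2g-1$.
\item[(iii)] In the situation of (ii), suppose that $s+u=2g-1$, and put $\Gamma:=\sum_{i=1}^uP_i$. If $u=g$, then $h^1(\Gamma)=0$. If $u=g-1$, then $h^1(\Gamma+Q_j)=0$ for every $j$.
\end{itemize}
\end{prop}

\begin{proof}
Let $e$ be the type of $\cN$. Since $\fT_e$ dominates $\fM$, assertion (i) follows from Proposition \ref{smooth} (i).

Let $\fX'$ be the Frobenius twist of $\fX$ over $\fM$, and $(\fX')^u$ its $u$-fold fiber product. Denote by
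\[
\fW\subseteq\fT_e\times_{\fM}(\fX')^u
\]
the closed subscheme on which \eqref{relation} holds in the relative Picard scheme of $\fX'$. Notice that the $u$ additional points are taken on $\fX'$, not on $\fX$. The subscheme $\fW$ is locally defined by $g$ equations.

At a $k$-point of $\fW$, a tangent vector to the ambient scheme is a collection $(\tau,v_1,\dots,v_u)$, where $\tau$ is tangent to $\fT_e$ and $v_i\in T_{P_i'}X'$. The curve $X'$ and the points $Q_j'$ do not move to first order. Hence the differential of the $g$ equations is
\[
(\tau,v_1,\dots,v_u)\mapsto\kappa(\tau)-\sum_ib_i\,\partial(v_i)\in H^1(X',\cO_{X'}),
\]
where $\partial$ is the differential of the Abel--Jacobi map. By Proposition \ref{smooth}, $\fW$ is smooth of pure dimension $g-2+s+u$, and
\begin{itemize}
\item[$(*)$] every collection $(v_1,\dots,v_u)$ comes from a tangent vector to $\fW$.
\end{itemize}
The given data define a $K$-point of $\fW$ over the generic point of $\fM$. Hence $g-2+s+u\geq3g-3$, which proves assertion (ii).

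Under the assumption of (iii), we have $\dim\fW=3g-3$. So the given $K$-point lies over the generic point of an irreducible component of $\fW$. By $(*)$, the points $P_i'$ are generically distinct on this component. Choose a dense open subset of it on which they are distinct and the numbers $h^0(\Gamma')$ and $h^0(\Gamma'+Q_j')$ are constant. It suffices to prove the assertion at a $k$-point of this open subset, for which we use the same notation.

Let $\Delta'$ denote either $\Gamma'$ or $\Gamma'+Q_j'$. Take $h\in H^0(\cO_{X'}(\Delta'))$ and $\eta\in H^0(\Omega_{X'}(-\Delta'))$, so that $h\eta$ is a regular differential. Since $\fW$ is reduced and $h^0(\Delta')$ is constant, Grauert's theorem shows that $h$ extends along every tangent vector to $\fW$. By $(*)$, it therefore extends along the deformation $\partial(v_i)$ of the line bundle $\cO_{X'}(\Delta')$, for every $i$ and every $v_i$. The obstruction to this is $h\cdot\partial(v_i)\in H^1(\cO_{X'}(\Delta'))$. Its Serre pairing with $\eta$ is, up to sign, the value of $h\eta$ on $v_i$. Consequently,
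\begin{equation}\label{petri}
h\eta\in H^0(\Omega_{X'}(-\Gamma')).
\end{equation}

First, take $\Delta'=\Gamma'$. If $H^0(\Omega_{X'}(-\Gamma'))\neq0$, then multiplication by $h$ has an eigenvector in this space by \eqref{petri}, so $h$ is constant. If the space is zero, then $h^0(\Gamma')=u-g+1\leq1$. In either case $h^0(\Gamma')=1$, and so $h^1(\Gamma')=g-u$. This settles the case $u=g$.

Next, let $u=g-1$ and $\Delta'=\Gamma'+Q_j'$. Suppose that $h^1(\Delta')>0$, and choose $\eta\neq0$. The space $H^0(\Omega_{X'}(-\Gamma'))$ is one-dimensional, hence spanned by $\eta$. By \eqref{petri}, every $h$ is constant. But $\deg\Delta'=g$, so $h^0(\Delta')=1+h^1(\Delta')>1$. This contradiction completes the proof of assertion (iii).
\end{proof}

\section{Exact differentials with few zeros}

In this section, we construct the differentials to be integrated. Throughout, $X$ is an arbitrary curve.

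\subsection{Rank two subsheaves of Frobenius direct images}
Let $d$ be an integer, and let $\sigma\in\{0,1\}$ satisfy $\sigma\equiv pd\pmod2$. Choose a line bundle $\cM$ on $X$ with
\begin{equation}\label{degM}
2\deg\cM+2g-2=pd+\sigma.
\end{equation}
The bundle $F_*\cM$ has rank $p$ and degree $\deg\cM+(p-1)(g-1)$, so
\[
2\deg F_*\cM-pd-2(p-2)(g-1)=\sigma.
\]
By Theorem \ref{known} (i), the subsheaves $\cV\subseteq F_*\cM$ of rank $2$ and degree $d$ form a nonempty projective scheme of dimension at least $\sigma$.

For such a $\cV$, the Wronskian $(s_1,s_2)\mapsto s_1\,ds_2-s_2\,ds_1$ is alternating and $\cO_{X'}$-bilinear. It defines a homomorphism
\[
\Wr:F^*\det\cV\to\cM^{\otimes2}\otimes\Omega_X.
\]
This map is nonzero, because the kernel of $d$ on $K(X)$ is $K(X')$. By \eqref{degM}, its zero divisor $Z_\cV$ has degree $\sigma$. In particular, $\cV$ is a subbundle of $F_*\cM$: otherwise, the Wronskian of its saturation would have a zero divisor of degree at most $\sigma-p<0$.

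\begin{lemma}\label{wronskian}
Let $\cL\subseteq\cV$ be an invertible subsheaf, and $J$ the zero divisor of the induced map $F^*\cL\to\cM$.
\begin{itemize}
\item[(i)] For every divisor $D$ with $\cO_{X'}(D')\cong\det\cV\otimes\cL^{\otimes(-2)}$, there is an exact differential $\omega$ with
\[
\dv\omega=pD-2J+Z_\cV.
\]
\item[(ii)] If $P\notin\Supp Z_\cV$, then $J_P\equiv0$ or $1\pmod p$. If moreover $\cL$ is a subbundle of $\cV$, then $J_P\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose linearly independent rational sections $s_1$ of $\cL$ and $s_2$ of $\cV$. Then $d(s_2/s_1)=\Wr(s_1\wedge s_2)/s_1^2$ has the required divisor for $D'=\dv(s_1\wedge s_2)-2\dv_{\cL}(s_1)$. Multiplying by an element of $K(X')^\times$ gives any other $D$ in the same class. This proves (i).

For (ii), choose a basis $s_1,s_2$ of $\cV$ at $P$ such that $s_1$ generates the saturation of $\cL$. Since $s_1\,ds_2-s_2\,ds_1$ does not vanish at $P$, the section $s_1$ of $\cM$ vanishes there to order at most $1$. The sheaf $\cL$ is generated by $hs_1$ for some $h\in\cO_{X'}$, and the order of $h$ on $X$ is a multiple of $p$.
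\end{proof}

\subsection{Concentrating the zeros at $g$ points}

\begin{prop}\label{form}
Let $\sigma\in\{0,1\}$ satisfy $\sigma\equiv p(g-1)\pmod2$. There exist a nonzero exact differential $\omega$, an effective divisor $J$, points $P_1,\dots,P_g$ (not necessarily distinct), and integers $b_i\geq-1$ with $\sum_ib_i=g-1$, such that
\begin{equation}\label{divomega}
\dv\omega=p\sum_{i=1}^gb_iP_i-2J+\sigma P_1,
\end{equation}
and $J_P\equiv0$ or $1\pmod p$ for every $P\notin\Supp(\sigma P_1)$.
\end{prop}

\begin{proof}
Apply the previous subsection with $d=g-1$. By Theorem \ref{known} (i), every $\cV$ contains an invertible subsheaf $\cL$ of degree $0$. The line bundle $\det\cV\otimes\cL^{\otimes(-2)}$ then has degree $g-1$. We shall take $(b_1,\dots,b_g)$ to be one of
\begin{equation}\label{choices}
(2,-1,1,\dots,1),\qquad(-1,2,1,\dots,1).
\end{equation}
By Lemma \ref{wronskian}, it suffices to find $\cL\subseteq\cV$ and points $P_i$ with
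\begin{equation}\label{goal}
\det\cV\otimes\cL^{\otimes(-2)}\cong\cO_{X'}\Big(\sum_ib_iP_i'\Big),\qquad Z_\cV=\sigma P_1.
\end{equation}
If $\sigma=0$, this is possible for any pair $\cL\subseteq\cV$, by Lemma \ref{sum}.

Suppose that $\sigma=1$. The pairs $\cL\subseteq\cV$ form a projective scheme. It maps onto the scheme of the $\cV$'s, which has positive dimension. Hence there is a family $(\cL_c\subseteq\cV_c)_{c\in C}$ over an integral projective curve $C$ in which $\cV_c$ is not constant. The zero scheme of the Wronskian on $C\times X$ is a relative Cartier divisor of degree $1$. It is therefore the graph of a morphism $Q:C\to X$.

We claim that $Q$ is not constant. Suppose otherwise. Then the Wronskian identifies the pull-back of $\det\cV$ to $C\times X$ with a line bundle pulled back from $X$. Thus $\det\cV$ is trivial on $C\times\{P'\}$ for every $P'\in X'$. Each $\cV_c$ is a subbundle of $F_*\cM$, so $c\mapsto\cV_c|_{P'}$ is a morphism from $C$ to a Grassmannian. The Pl\"ucker bundle has trivial pull-back under it, so it is constant. As this holds for all $P'$, the family $\cV_c$ is constant. This contradiction proves the claim.

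For an integer $b$, define $\gamma_b:C\to\Pic(X')$ by
\[
\gamma_b(c):=b\,[Q(c)']-[\det\cV_c\otimes\cL_c^{\otimes(-2)}].
\]
By the claim, $\gamma_2-\gamma_{-1}$ is not constant. Hence $\gamma_{b_1}$ is nonconstant for one of the choices \eqref{choices}. By Lemma \ref{sum}, there are $c\in C$ and points $P_2,\dots,P_g$ with $\gamma_{b_1}(c)+\sum_{i\geq2}b_i[P_i']=0$. Setting $P_1:=Q(c)$, we obtain \eqref{goal}.
\end{proof}

\section{Covers with one branch point}

In this section, we prove Theorems \ref{A} and \ref{B}. Observe that a function $f$ with $df\neq0$ is branched only over $\infty$ precisely when every zero of $df$ is a pole of $f$.

\subsection{The generic curve}

\begin{thm}[Theorem \ref{A}]\label{main}
For every $g\geq2$, we have $\beta_1(g)=n(g,1)$.
\end{thm}

\begin{proof}
By Corollary \ref{lower}, it suffices to construct a cover of degree at most $n(g,1)$. Let $X$ be a generic curve, and take $\sigma$, $\omega$, $J$, $P_i$, $b_i$ as in Proposition \ref{form}. Put $\Delta:=\sum_{i=1}^gP_i$. Taking degrees in \eqref{divomega} gives $2\deg J=(p-2)(g-1)+\sigma$. Hence
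\begin{equation}\label{total}
\deg(p\Delta+J)=\frac{p(3g-1)+\sigma}{2}-g+1=n(g,1).
\end{equation}

First, we shall prove that $J$ is reduced and $h^1(\Delta)=0$. Mark the points of $\Supp(J+\sigma P_1)$, and let $\cN$ be the pre-Tango structure attached to $\omega$ in Remark \ref{fromform}. For a marked point $Q$, let $\sigma_Q\in\{0,1\}$ be the multiplicity of $\sigma P_1$ at $Q$. The type of $\cN$ at $Q$ is
\[
e_Q=2J_Q-\sigma_Q+pa_Q,
\]
where the integer $a_Q$ is determined by $2\leq e_Q\leq p$. Moreover,
\[
\cN\cong\cO_{X'}\Big(\sum_Qa_QQ'+\sum_{i=1}^gb_iP_i'\Big).
\]
If $\sigma_Q=0$, then $J_Q\geq1$, and so $a_Q\leq0$. If $\sigma_Q=1$, then $pa_Q\leq p+1$, and so $a_Q\leq1$. Thus $a_Q\leq\sigma_Q$ for all $Q$, and
\[
s:=\deg\cN=g-1+\sum_Qa_Q\leq g-1+\sigma.
\]

We apply Proposition \ref{generic} to the $u:=g-\sigma$ points $P_{1+\sigma},\dots,P_g$. When $\sigma=1$, the term $b_1P_1'$ is included in the sum over the marked points. By assertion (ii) of that proposition, $s+u=2g-1$, and so $a_Q=\sigma_Q$ for every $Q$. By assertion (iii), $h^1(\Delta)=0$.

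If $\sigma_Q=0$, we now have $2J_Q=e_Q\leq p$. Since $J_Q$ is positive and congruent to $0$ or $1$ modulo $p$, it equals $1$. If $\sigma_Q=1$, then $2J_Q-1+p\leq p$, so $J_Q=0$. Thus $J$ is reduced.

Next, since $b_i\geq-1$, we have $\dv\omega\geq-p\Delta-2J$. By Lemma \ref{primitive}, there is $f\in H^0(\cO_X(p\Delta+J))$ with $df=\omega$. Let $z$ be the number of distinct zeros of $\omega$ which are not poles of $f$. Then $f$ has at most $1+z$ branch points. By \eqref{divomega}, each of these $z$ points lies in $\Supp\Delta$. Hence $\deg f\leq n(g,1)-pz$, and by \eqref{total} the ramification divisor of $f$ has degree at most
\[
p(3g-1-2z)+\sigma.
\]
Since $\sigma<p$, Proposition \ref{zariski} gives
\[
3g\leq(1+z)+(3g-1-2z)=3g-z.
\]
Therefore $z=0$, and $f$ is branched only over $\infty$. This completes the proof.
\end{proof}

\subsection{An arbitrary curve}
On a special curve, Proposition \ref{generic} is not available. We replace it by a different choice of the divisor $D$ in Lemma \ref{wronskian}.

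\begin{thm}[Theorem \ref{B}]\label{uniform}
Every curve $X$ satisfies $\beta_1(X)\leq p(3g+4)/2-g+1$.
\end{thm}

\begin{proof}
Take $\cV\subseteq F_*\cM$ with $d=\sigma=0$, and a line subbundle $\cL\subseteq\cV$ of maximal degree. Put $s:=-2\deg\cL$. By Theorem \ref{known} (i), we have $s\leq g$. The divisor $J$ of Lemma \ref{wronskian} is reduced, and
\[
\deg J=ps/2-g+1.
\]
In particular, $s>0$. Put $c:=\lceil(g-s)/2\rceil$.

Since $s+2c\geq g$, Lemma \ref{sum} allows us to write
\[
\det\cV\otimes\cL^{\otimes(-2)}\cong\cO_{X'}(A'-B')
\]
with $A$ and $B$ effective and $\deg B\leq c$. Choose such an expression with $\deg B$ minimal. If $B=0$, we also fix a point $Q$ and choose $A$ in its linear system so that $A_Q$ is maximal. We claim that $\Delta_0:=A_{\mathrm{red}}+B$ satisfies
\begin{equation}\label{h0}
h^0(\Delta_0)\leq1+\max\{c,1\}.
\end{equation}
If $B\neq0$, then $h^0(A)=1$, since otherwise a point of $B$ could be cancelled. Hence $h^0(\Delta_0)\leq h^0(A+B)\leq1+c$. If $B=0$, then $A_0:=A-A_QQ$ satisfies $h^0(A_0)=1$ by maximality. Hence $h^0(\Delta_0)\leq h^0(A_0+Q)\leq2$. This proves \eqref{h0}.

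Let $\Delta$ be the sum of $\Delta_0$ and $h^1(\Delta_0)+1$ general points. Then $\deg\Delta=g+h^0(\Delta_0)$ and $h^1(\Delta)=0$. Also, $h^1(\Delta-P)=0$ for each $P\in\Supp A$, so some element of $H^0(\cO_X(\Delta))$ has a pole at $P$.

By Lemma \ref{wronskian}, there is an exact differential $\omega$ with $\dv\omega=p(A-B)-2J$. By Lemma \ref{primitive}, it has a primitive $f\in H^0(\cO_X(p\Delta+J))$. For $P\in\Supp A$, the elements $h\in H^0(\cO_X(\Delta))$ such that $f+h^p$ is regular at $P$ form either the empty set or a coset of a proper subspace. For a general $h$, the function $f+h^p$ therefore has a pole at every zero of $\omega$. It is branched only over $\infty$, and its degree is at most
\[
p\deg\Delta+\deg J\leq p\Big(g+1+\max\{c,1\}+\frac s2\Big)-g+1.
\]
Since $\max\{c,1\}+s/2\leq g/2+1$, the assertion follows.
\end{proof}

\section{Covers with several branch points}

In this last section, we prove Theorem \ref{C}. It is convenient to work with the degree of the ramification divisor, so we shall write
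\[
\rho(g,r):=2\beta_r(g)+2g-2.
\]
This is an even integer, and it is nonincreasing in $r$. For $r\leq3g$, Corollary \ref{lower} gives $\rho(g,r)\geq\Phi(g,r)$. The equality $\beta_r(g)=n(g,r)$ is then equivalent to $\rho(g,r)\leq\Phi(g,r)+1$.

\subsection{Gluing}
The following construction is a simple case of formal patching (cf.\ \cite{HS}). Degenerations are used for a similar purpose, in characteristic zero, in \cite{MV}.

\begin{prop}\label{glue}
For $g_1,g_2\geq2$ and $r_1,r_2\geq1$, we have
\[
\rho(g_1+g_2,\,r_1+r_2)\leq\rho(g_1,r_1)+\rho(g_2,r_2).
\]
\end{prop}

\begin{proof}
Let $(X_1,X_2)$ be a geometric generic point of the product of the moduli spaces of curves of genera $g_1$ and $g_2$. Choose separable maps $f_i:X_i\to\PP^1$ of degree $n_i:=\beta_{r_i}(g_i)$ with at most $r_i$ branch points. After extending the ground field $K$, let $(P_1,P_2)$ be a geometric generic point of $X_1\times X_2$. Then $f_i(P_i)$ is not a branch point. We choose a coordinate $z_i$ on the target in which $f_i(P_i)=0$.

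Let $Y\subseteq\PP^1\times\PP^1$ be the curve $z_1z_2=q$ over $K[[q]]$. Its special fiber $Y_0$ is the union of the $z_1$-line $Y_1$ and the $z_2$-line $Y_2$, which meet at the origin $o$. Join $X_1$ and $X_2$ by identifying $P_1$ with $P_2$. At each other point of $f_1^{-1}(0)$, attach a copy of $Y_2$ along its origin. Likewise, attach a copy of $Y_1$ at each other point of $f_2^{-1}(0)$. The result is a connected nodal curve $Z_0$, with a finite flat map $Z_0\to Y_0$ of degree $n_1+n_2-1$. This map is \'etale over the complement $U_0$ of the branch points of the $f_i$.

We lift this cover to the formal completion of $Y$. Over $U_0$, take the unique \'etale lifting. Over $Y_i\setminus\{o\}$, the coordinate $z_i$ trivializes the formal deformation $Y$, and we take the constant lifting. These liftings glue, by the uniqueness of \'etale liftings. Grothendieck's existence theorem gives a finite flat morphism $Z\to Y$, \'etale outside at most $r_1+r_2$ sections. Along its special fiber, $Z$ is smooth over $K[[q]]$ except above $o$, where it is \'etale over $Y$. Hence its geometric generic fiber is a connected smooth curve of genus $g:=g_1+g_2$.

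The stable model of $Z_0$ is $X_1\cup X_2$. It lies over the generic point of a boundary divisor of the moduli space of stable curves. The moduli point of the generic fiber of $Z$ specializes to this point and is not in the boundary. So it is the generic point of the moduli space. Thus $\beta_{r_1+r_2}(g)\leq n_1+n_2-1$, which is the assertion.
\end{proof}

\subsection{Three covers of small genus}

\begin{lemma}\label{blocks}
We have $\rho(2,6)\leq6$, $\rho(2,4)\leq2p+2$, and $\rho(4,6)\leq6p$.
\end{lemma}

\begin{proof}
The first inequality is given by the hyperelliptic map.

A generic curve of genus $2$ is ordinary, so its Jacobian has a point of order $p$. By Lemma \ref{sum}, this point has the form $[P-Q]$. Choose $f$ with $\dv f=pP-pQ$. It has degree $p$ and is not a $p$-th power. Its ramification points other than $P$ and $Q$ are zeros of the nonzero regular differential $df/f$, so there are at most two of them. This proves the second inequality.

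Finally, let $X$ be a generic curve of genus $4$. Take $\cV\subseteq F_*\cM$ with $d=6$ and $\sigma=0$, so that $\deg\cM=3p-3$ and $\chi(\cV)=0$. We may twist $\cV$ by a line bundle of degree $0$, and $\cM$ by its pull-back. By Theorem \ref{known} (ii), we may thus assume that $\cV$ has global sections $s_1,s_2$ which are linearly independent over $K$.

Suppose that $s_1\wedge s_2=0$. Then both sections lie in a line subbundle $\cL$, and $\deg\cL\geq2$. Lemma \ref{wronskian} gives an exact differential with divisor $pD-2J$, where $J$ is reduced and $\deg D=6-2\deg\cL\leq2$. By Remark \ref{fromform}, this contradicts Proposition \ref{generic} (i).

Hence $f:=s_2/s_1$ is separable, and $\deg f\leq3p-3$. Its ramification points are zeros of $\Wr(s_1\wedge s_2)$. Since $\Wr$ is an isomorphism and $\deg\cV=6$, there are at most six of them. This proves the third inequality.
\end{proof}

\subsection{The least degree with $r$ branch points}

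\begin{thm}[Theorem \ref{C}]\label{several}
Let $g\geq2$ and $1\leq r\leq3g$.
\begin{itemize}
\item[(i)] If $r=6a+b$ with $a\geq0$, $1\leq b\leq6$, and $g\geq4a+3b-1$, then $\beta_r(g)=n(g,r)$. This applies whenever $r\leq3g/2-20$.
\item[(ii)] If $g$ and $r$ are even and $r\geq3g/2$, then $\beta_r(g)=n(g,r)$.
\item[(iii)] In all cases, $n(g,r)\leq\beta_r(g)\leq n(g,r)+15p$.
\end{itemize}
\end{thm}

\begin{proof}
First, we consider assertion (i). Put $g_0:=g-4a-3(b-1)\geq2$. By Proposition \ref{glue}, Lemma \ref{blocks}, and Theorem \ref{main},
\begin{align*}
\rho(g,r)&\leq a\,\rho(4,6)+(b-1)\,\rho(3,1)+\rho(g_0,1)\\
&\leq6pa+8p(b-1)+p(3g_0-1)+1\\
&=p(3g-r)+1\leq\Phi(g,r)+1.
\end{align*}
The hypothesis on $g$ is equivalent to $3g\geq2r+7b-3$, so it holds if $r\leq3g/2-20$.

Next, we consider assertion (ii). Write the even integer $3g-r$ as $6a+2b$ with $a\geq0$ and $0\leq b\leq2$. Since $3g-r\leq3g/2$, we have $g-4a\geq4b/3$. As $g-4a$ is even, it follows that $g=4a+2b+2c$ with $c\geq0$. Then $r=6a+4b+6c$, and
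\begin{align*}
\rho(g,r)&\leq a\,\rho(4,6)+b\,\rho(2,4)+c\,\rho(2,6)\\
&\leq6pa+(2p+2)b+6c=\Phi(g,r).
\end{align*}

Finally, we consider assertion (iii). The lower bound is Corollary \ref{lower}. For the upper bound, write
\begin{equation}\label{Phi2}
\Phi(g,r)=\max\{p(3g-r),\ (p-2)(3g-r)+3g\}.
\end{equation}
In particular, lowering $r$ by $1$ raises $\Phi(g,r)$ by at most $p$.

If $r\leq3g/2$, then assertion (i) applies with $\max\{1,r-20\}$ in place of $r$, and gives $\rho(g,r)\leq\Phi(g,r)+20p+1$. If $r>3g/2$ and $g$ is even, then either this case or assertion (ii) applies with $2\lfloor r/2\rfloor$ in place of $r$. Hence $\rho(g,r)\leq\Phi(g,r)+21p+1$ for all even $g$.

Suppose that $g\geq5$ is odd and $r>3g/2$. Put $r_1:=\min\{r-1,\,3g-9\}$. By \eqref{Phi2}, we have $\Phi(g-3,r_1)\leq\Phi(g,r)$. Therefore
\[
\rho(g,r)\leq\rho(g-3,r_1)+\rho(3,1)\leq\Phi(g,r)+29p+1.
\]
For $g=3$, we have $\rho(3,r)\leq\rho(3,1)=8p$. Thus $\rho(g,r)\leq\Phi(g,r)+30p$ in all cases. This completes the proof.
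\end{proof}

\begin{rema}\label{exception}
Some restriction on $(g,r)$ is necessary for the equality $\beta_r(g)=n(g,r)$. If $r=3g-1$, then Proposition \ref{zariski} forces a ramification point with $\delta\geq p$. Its ramification index is at least $p$, so $\beta_{3g-1}(g)\geq p$. On the other hand, $n(g,3g-1)=\lceil(p+g)/2\rceil$, which is less than $p$ when $p\geq g+2$.
\end{rema}

\begin{thebibliography}{Wak2}

\bibitem[Abh]{Abh} S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. \textbf{79} (1957), 825--856.

\bibitem[AT]{AT} N. Anbar and S. Tutdere, \emph{On Belyi's theorems in positive characteristic}, arXiv:1811.00773.

\bibitem[Ghi]{Ghi} F. Ghione, \emph{Un probl\`eme du type Brill--Noether pour les fibr\'es vectoriels}, in: Algebraic geometry---open problems, Lecture Notes in Math. \textbf{997}, Springer, 1983, 197--209.

\bibitem[HS]{HS} D. Harbater and K. Stevenson, \emph{Patching and thickening problems}, J. Algebra \textbf{212} (1999), 272--304.

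\bibitem[Hip]{Hip} M. Hippold, \emph{The moduli space of twisted exact differential forms on curves in positive characteristic}, arXiv:2606.19241.

\bibitem[Hir]{Hir} A. Hirschowitz, \emph{Probl\`emes de Brill--Noether en rang sup\'erieur}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{307} (1988), 153--156.

\bibitem[JP]{JP} K. Joshi and C. Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015), 39--75; arXiv:0912.3602.

\bibitem[Kat]{Kat} N. M. Katz, \emph{Travaux de Laumon}, S\'eminaire Bourbaki, Exp. 691, Ast\'erisque \textbf{161--162} (1988), 105--132.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[MV]{MV} K. Magaard and H. V\"olklein, \emph{The monodromy group of a function on a general curve}, Israel J. Math. \textbf{141} (2004), 355--368.

\bibitem[Oss]{Oss} B. Osserman, \emph{Deformations of covers, Brill--Noether theory, and wild ramification}, arXiv:math/0412004.

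\bibitem[Wak1]{Wak1} Y. Wakabayashi, \emph{Moduli of Tango structures and dormant Miura opers}, Mosc. Math. J. \textbf{20} (2020), 575--636.

\bibitem[Wak2]{Wak2} Y. Wakabayashi, \emph{An effective version of Belyi's theorem in positive characteristic}, arXiv:2004.04224.

\bibitem[Zap]{Zap} L. Zapponi, \emph{On the $1$-pointed curves arising as \'etale covers of the affine line in positive characteristic}, arXiv:math/0309386.

\bibitem[Zar]{Zar} O. Zariski, \emph{Sull'impossibilit\`a di risolvere parametricamente per radicali un'equazione algebrica $f(x,y)=0$ di genere $p>6$ a moduli generali}, Atti Accad. Naz. Lincei Rend. (6) \textbf{3} (1926), 660--666.

\end{thebibliography}

\end{document}
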